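# All extensions between skew shape representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ram classified the simple calibrated modules of the affine Hecke algebra of type A by placed skew shapes. We compute the whole Yoneda algebra of these modules, in any characteristic. It is an exterior algebra tensored with explicit four-dimensional algebras, and every Ext group is given by a product formula in the lengths of the diagonals. We also describe the category of all calibrated modules, simple or not, including at roots of unity.

## 1. Introduction

Let $k$ be an algebraically closed field. Let $H$ be either

- the affine Hecke algebra of $GL_n$, with $T_r^2=(q-q^{-1})T_r+1$, $x_{r+1}=T_rx_rT_r$ and $q^2\ne\pm1$, or
- the degenerate (graded) affine Hecke algebra of $GL_n$, with $\operatorname{char}k\neq2$.

A finite-dimensional module is *calibrated* if the $x_r$ act semisimply. For $k=\mathbb C$ and $q$ not a root of unity, Ram [Ra, Theorem 4.1] attaches a module to each placed skew shape. He proves that these modules are simple, are pairwise non-isomorphic, and exhaust the simple calibrated modules. Parts of this were stated by Cherednik [Ch].

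### 1.1. Previous results

- **Classification.** Ruff [Ru] and Kleshchev–Ram [KR] extended the classification of *simple* calibrated modules to positive characteristic and roots of unity. For non-simple calibrated modules with $n=2$, see [DHIN].
- **Ribbons.** These correspond to generalized Steinberg representations, whose Ext groups were computed by Orlik [Or] and Dat [Da]. See also [CS] and [Kl, §6].
- **Two rectangles.** Chen [Che] computed the dimensions of the Ext groups between Speh modules over $\mathbb C$.
- **One rectangle.** Over $\mathbb C$, Chan and Zhou [CZ] express the Ext groups between a rectangle and a partition shape by Littlewood–Richardson coefficients. They reduce a rectangle and an arbitrary skew shape to that case, and they find the lowest nonzero degree for two quasi-rectangular partitions. For general pairs of simple calibrated modules, even the lowest nonzero degree is left as a conjecture [CZ, Conjecture 13.6].

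### 1.2. Shapes

Let $I$ be the set of possible eigenvalues of the $x_r$. In the non-degenerate case we write $i\pm1$ for $q^{\pm2}i$. An *edge* is a pair $\{i,i+1\}$. The resulting graph is a union of infinite lines or of cycles of length at least 3. Distinct letters that do not form an edge are *distant*.

A central character is a function $\alpha:I\to\mathbb N$ with $\sum\alpha_i=n$. It is *acyclic* if its support contains no cycle. This is automatic if $q$ is not a root of unity, or if $H$ is degenerate and $\operatorname{char}k=0$.

For a word $\nu\in I^n$ and an edge $\varepsilon$, let $\nu|_\varepsilon$ be the subword formed by the letters in $\varepsilon$. Call $\nu$ *alternating* if no $\nu|_\varepsilon$ has two equal consecutive letters. Its *shape* is the family $\theta=(\nu|_\varepsilon)_\varepsilon$. Let $\mathrm{Sh}(\alpha)$ be the set of shapes of alternating words in which each $i$ occurs $\alpha_i$ times. If this set is nonempty, then $|\alpha_i-\alpha_{i+1}|\le1$ for all $i$.

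The edge $\varepsilon=\{i,i+1\}$ is an *ascent* if $\alpha_{i+1}>\alpha_i$, a *descent* if $\alpha_{i+1}<\alpha_i$, and *flat* if $\alpha_{i+1}=\alpha_i>0$. Its *height* is $h(\varepsilon)=\max(\alpha_i,\alpha_{i+1})$.

On a flat edge there are two possible subwords, and on any other edge there is one. If $\alpha$ is acyclic and satisfies the above inequalities, every combination of choices occurs: insert the letters one value at a time along each path of the support. Put
$$D(\theta,\varphi)=\{\varepsilon:\theta_\varepsilon\ne\varphi_\varepsilon\},\qquad d(\theta,\varphi)=\sum_{\varepsilon\in D(\theta,\varphi)}h(\varepsilon).$$

For each shape $\theta$ there is a unique simple calibrated module $L_\theta$ whose weights are the words of shape $\theta$ (see §2).

In Ram's setting, alternating words are the content sequences of standard tableaux, shapes are placed skew shapes, and $L_\theta$ is his module. The number $\alpha_i$ is the length of the $i$th diagonal. A flat edge is a pair of adjacent diagonals of equal length, and $\theta_\varepsilon$ records whether they are tiled by horizontal or by vertical dominoes.

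### 1.3. New results

For $h\in\mathbb Z$, let $Z_h$ be the path algebra of $\bullet\rightleftarrows\bullet$ modulo all paths of length two, with both arrows in degree $h$. For a flat edge $\varepsilon$, label the vertices of $Z_{h(\varepsilon)}$ by the two possible subwords. Tensor products of graded algebras follow the Koszul sign rule.

**Theorem A.** *Let $\alpha$ be acyclic, with $\mathrm{Sh}(\alpha)\neq\emptyset$. There is an isomorphism of graded algebras*
$$\bigoplus_{\theta,\varphi\in \mathrm{Sh}(\alpha)}\operatorname{Ext}^*_H(L_\theta,L_\varphi)\;\cong\;\Lambda(u_\varepsilon:\varepsilon\text{ an ascent})\otimes\bigotimes_{\varepsilon\text{ flat}}Z_{h(\varepsilon)},\qquad \deg u_\varepsilon=2h(\varepsilon)-1 .$$
*It sends the identity of $L_\theta$ to the tensor product of the vertices $\theta_\varepsilon$. In particular,*
$$\sum_m\dim\operatorname{Ext}^m_H(L_\theta,L_\varphi)\,t^m=t^{d(\theta,\varphi)}\prod_{i:\ \alpha_i>\alpha_{i-1}}\bigl(1+t^{2\alpha_i-1}\bigr).\tag{1}$$

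Modules with different central characters have no extensions, so this covers every pair of Ram's modules. When the central characters agree, some Ext group is always nonzero. The lowest such degree, which is the subject of the Chan–Zhou conjecture, is $d(\theta,\varphi)$.

For example, $\alpha=(1,2,2,2,1)$ has the four shapes $(4,4)$, $(3,3,2)$, $(3,3,3)/(1)$ and $(2,2,2,2)$. The series (1) for the middle two is $t^4(1+t)(1+t^3)$. The self-extension algebra of $(3,3,2)/(1)$ is exterior on generators of degrees $1,3,3$.

The second theorem removes simplicity from the classification. Call a flat edge of height one a *hinge*. Let $C_\alpha$ have a basis $c_{\varphi\theta}$, indexed by the pairs in $\mathrm{Sh}(\alpha)$ for which $D(\theta,\varphi)$ consists of hinges. Set
$$c_{\chi\varphi}c_{\varphi\theta}=c_{\chi\theta}\quad\text{if }D(\theta,\varphi)\cap D(\varphi,\chi)=\emptyset,$$
and let all other products of basis elements be zero.

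**Theorem B.** *For every $\alpha$, the category of calibrated modules with central character $\alpha$ is equivalent to the category of finite-dimensional $C_\alpha$-modules.*

*Suppose that $\alpha$ is acyclic and $\mathrm{Sh}(\alpha)\ne\emptyset$, with $a$ hinges and $b$ other flat edges. Then $C_\alpha$ is a product of $2^b$ copies of the ungraded tensor power $Z_0^{\otimes a}$. Its representation type is finite for $a\le1$, tame for $a=2$, and wild for $a\ge3$.*

We do not compute higher Ext groups when the support of $\alpha$ contains a cycle.

The proof of Theorem A uses the grading of the quiver Hecke algebra. Lemma 1 is modelled on an exact sequence of Kang–Kashiwara [KK] and on the R-matrix arguments of [KKK, KKKO]. Lemma 5 adapts Hopf's argument for the cohomology of a Lie group.

## 2. Quiver Hecke algebras and Theorem B

The quiver Hecke algebra $R_\alpha$ [KL, Ro] has orthogonal idempotents $1_\nu$, indexed by the words of content $\alpha$ and summing to 1. Its other generators are $y_1,\dots,y_n$ and $\psi_1,\dots,\psi_{n-1}$. The $y_r$ commute with each other and with the $1_\nu$. We have $\psi_r1_\nu=1_{s_r\nu}\psi_r$, and $\psi_r\psi_p=\psi_p\psi_r$ for $|r-p|>1$. The remaining relations are:

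- $(\psi_ry_p-y_{s_r(p)}\psi_r)1_\nu=(\delta_{p,r+1}-\delta_{p,r})\,\delta_{\nu_r,\nu_{r+1}}1_\nu$.
- $\psi_r^21_\nu$ is $0$ if $\nu_r=\nu_{r+1}$, is $\pm(y_r-y_{r+1})1_\nu$ if $\nu_{r+1}=\nu_r\pm1$, and is $1_\nu$ otherwise.
- $(\psi_{r+1}\psi_r\psi_{r+1}-\psi_r\psi_{r+1}\psi_r)1_\nu$ is $\pm1_\nu$ if $\nu_r=\nu_{r+2}$ and $\nu_{r+1}=\nu_r\pm1$, and is $0$ otherwise.

The algebra is graded by $\deg y_r=2$ and $\deg\psi_r1_\nu=-2,1,0$, according as $\nu_r,\nu_{r+1}$ are equal, adjacent or distant.

We use the Brundan–Kleshchev–Rouquier isomorphism [BK, Ro] in its completed form [We]. The completion of $H$ at $\alpha$ is isomorphic to the completion of $R_\alpha$ at $y=0$. The idempotent $1_\nu$ projects onto the generalized weight space $\nu$, and $y_r1_\nu$ is an invertible multiple of $(x_r-\nu_r)1_\nu$.

Both algebras are finite over Noetherian centres, and completion is flat. So Ext groups and Yoneda products of finite-dimensional modules may be computed over $R_\alpha$. The calibrated modules are the finite-dimensional modules over $\bar R=R_\alpha/(y_1,\dots,y_n)$.

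**Proof of Theorem B.** We first show, as in [Ra, KR], that $1_\nu=0$ in $\bar R$ unless $\nu$ is alternating.

If $\nu$ has a factor $ii$, this follows from the first relation. If $\nu$ has a factor $iji$ in positions $r,r+1,r+2$, with $j=i\pm1$, then $\psi_r1_\nu=\psi_{r+1}1_\nu=0$. The third relation then gives $1_\nu=0$. By the second relation, exchanging consecutive distant letters does not affect whether $1_\nu$ vanishes.

In a non-alternating word, choose two equal letters $i$, as close together as possible, such that some neighbour of $i$ does not occur between them. By minimality, $i$ does not occur between them, and the other neighbour occurs at most once. Moving the two letters $i$ inwards produces $ii$ or $iji$. So $1_\nu=0$.

Define $\tilde C$ like $C_\alpha$, but with basis $c_{\nu'\nu}$ indexed by pairs of alternating words whose shapes differ only on hinges. Call a pair of letters *allowed* if they are distant or form a hinge. For alternating $\nu$, the word $s_r\nu$ is alternating exactly when the pair $\nu_r,\nu_{r+1}$ is allowed. Consider the assignment
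$$1_\nu\mapsto c_{\nu\nu},\qquad\psi_r1_\nu\mapsto c_{s_r\nu,\nu},\qquad y_r\mapsto0,$$
where symbols involving a non-alternating word are zero.

Let $\nu$ be alternating, and let $\psi_w$ be the product along a reduced expression of $w\in S_n$. Then $\psi_w1_\nu$ is sent to $c_{w\nu,\nu}$ if $w$ reverses only allowed pairs, and to $0$ otherwise. This does not depend on the reduced expression. Alternating words have no factors $ii$ or $iji$, so the first and third relations and the commutation relations hold in $\tilde C$. The second relation is immediate. We obtain a homomorphism $\bar R\to\tilde C$.

The elements $\psi_w1_\nu$, with one reduced expression for each $w$, span $\bar R$. Those that reverse a pair which is not allowed pass through a non-alternating word, so they vanish. The others map bijectively to the basis of $\tilde C$, since exactly one permutation takes $\nu$ to $\nu'$ while keeping equal letters in order. Hence $\bar R\cong\tilde C$. Choosing one word of each shape gives a Morita equivalence with $C_\alpha$.

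In the acyclic case the choices on the flat edges are independent, which gives the product decomposition. The algebra $Z_0$ has four indecomposable modules. The algebra $Z_0^{\otimes2}$ is special biserial and its separated quiver is a union of cycles, so it is tame of infinite type. For $a\ge3$ the separated quiver is $a$-regular, hence neither Dynkin nor Euclidean, so the algebra is wild. ∎

The $c_{\varphi\theta}$ with $\varphi\neq\theta$ span a nilpotent ideal. So the simple calibrated modules are the modules $L_\theta$ of [KR]. They have a basis $v_\nu$ indexed by the words of shape $\theta$. The $y_r$ act by zero, and $\psi_rv_\nu$ is $v_{s_r\nu}$ if $\nu_r,\nu_{r+1}$ are distant and is $0$ otherwise. We place $L_\theta$ in degree zero.

## 3. Removing a box

The algebra $R_\alpha$ depends only on the support of $\alpha$, as an oriented graph with multiplicities. To prove Theorem A we may therefore take $I=\mathbb Z$. From now on a *content* is a finitely supported $\alpha:\mathbb Z\to\mathbb N$ with $|\alpha_i-\alpha_{i+1}|\le1$. We write $\alpha\pm i$ for the result of changing $\alpha_i$ by $\pm1$. The *Dyck word* of $\alpha$ lists its ascents $\mathsf U$ and descents $\mathsf D$ from left to right.

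### 3.1. The bigrading

We work with graded modules, and $\langle1\rangle$ raises degrees by one. Put
$$E(M,M')=\bigoplus_{m,w}\operatorname{Ext}^m_{\rm gr}(M,M'\langle m+w\rangle).$$
We call $m$ the *degree* and $w$ the *weight* of a class. For finitely generated $M$ this space is the ordinary $\operatorname{Ext}^*(M,M')$. Write
$$E(\theta,\varphi)=E(L_\theta,L_\varphi),\qquad A(\theta)=E(\theta,\theta),\qquad E_\alpha=\bigoplus_{\theta,\varphi\in\mathrm{Sh}(\alpha)}E(\theta,\varphi).$$

Products are compositions in the derived category, and exact functors preserve them. Natural transformations and adjunctions between exact functors extend to the derived category.

### 3.2. Restriction and induction

Let $e_iM$ be the sum of the $1_\nu M$ with $\nu$ ending in $i$. Let $e_i^*M$ be the sum of those with $\nu$ beginning with $i$. Both are $R_{\alpha-i}$-modules. Every $e_i^*$ commutes with every $e_j$. If $i,j$ are distant, then $\psi_{n-1}$ gives $e_ie_j\cong e_je_i$.

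Reversal of words extends to an automorphism of $R_\alpha$. It interchanges $e_i$ with $e_i^*$ and reverses induction products. So each statement below has a *mirror* version.

The module $e_iL_\theta$ is nonzero exactly when the subwords of $\theta$ on both edges at $i$ end in $i$. It is then $L_{e_i\theta}$, where $e_i\theta$ is obtained by deleting this last letter. More generally, the restriction of $L_\theta$ to $R_\beta\otimes R_\gamma$ is zero or a single module $L_{\theta_1}\boxtimes L_{\theta_2}$, because $\beta$ determines where each subword is cut.

Let $\alpha_i=h>0$. Call $i$ a *peak* if $\alpha_{i-1}=\alpha_{i+1}=h-1$, and a *shoulder* if $\{\alpha_{i-1},\alpha_{i+1}\}=\{h-1,h\}$. A *crest* is a peak or a shoulder. At a peak, both $e_iL_\theta$ and $e_i^*L_\theta$ are nonzero. At a shoulder, exactly one of them is nonzero.

Fix $i$. Let $P=k[z]$ be the regular module of the quiver Hecke algebra of the one-letter word $i$, and let $L(i)=P/zP$. Write $\circ$ for the induction product. The exact functors
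$$G_+N=N\circ P,\qquad G_-N=P\circ N$$
are left adjoint to $e_i$ and $e_i^*$ respectively. Their values are free over $k[z]$, which acts on the right.

Let $N$ be an $R_\beta$-module. Put $m=\sum_j\beta_j$ and $b=\beta_{i-1}+\beta_{i+1}-2\beta_i$. We use three standard facts.

**(F1) Mackey filtration** [KL, §2.6]. We have $N\circ P=\bigoplus_{a=1}^{m+1}\psi_a\cdots\psi_m(N\otimes k[z])$. There is a natural exact sequence of $R_\beta[z]$-modules
$$0\to(e_i^*N)\circ P\to e_i^*(N\circ P)\xrightarrow{\ \sigma\ }N[z]\langle b\rangle\to0,$$
where $\sigma$ takes the coefficient of $\psi_1\cdots\psi_m$. The operator $y_1$ acts as $z$ on the quotient, and acts on the submodule through $e_i^*N$.

If $e_iN=0$, then $e_i(N\circ L(i))=N$. If $j\ne i$, then $e_jG_\pm N\cong G_\pm e_jN$ up to a grading shift.

**(F2) Coinduction** [LV, Theorem 2.2]. For finite-dimensional $N$, the module $L(i)\circ N$ is coinduced from $N\boxtimes L(i)$, up to a shift. So it has no nonzero submodule killed by $e_i$.

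**(F3) Intertwiners** [KKK, §1.3]. Put $\tau_r1_\nu=(\psi_r(y_r-y_{r+1})+1)1_\nu$ if $\nu_r=\nu_{r+1}$, and $\tau_r1_\nu=\psi_r1_\nu$ otherwise. Then $\tau_ry_p=y_{s_r(p)}\tau_r$, and $\tau_r^21_\nu=1_\nu$ if $\nu_r=\nu_{r+1}$. The formulas
$$S(1\otimes v)=\tau_1\cdots\tau_m(v\otimes1),\qquad S'(v\otimes1)=\tau_m\cdots\tau_1(1\otimes v)$$
define $k[z]$-linear module maps $S:P\circ N\to N\circ P$ and $S':N\circ P\to P\circ N$.

### 3.3. The basic exact sequence

**Lemma 1.** *Let $i$ be a crest of $\alpha$, and suppose $N=e_iL_\theta\ne0$. With $\beta=\alpha-i$, we have $b=0$ at a peak and $b=1$ at a shoulder. There is an exact sequence*
$$0\to (P\circ N)\langle2-b\rangle\xrightarrow{\ \iota\ }N\circ P\xrightarrow{\ \pi\ }L_\theta\to0,$$
*where $\pi$ is the counit. At a shoulder, $\sigma$ is invertible and $\iota$ is adjoint to $\sigma^{-1}|_N$.*

*Proof.* Alternating words have no factor $ii$, so $e_iN=0$. At a shoulder, one of $\beta_{i\pm1}$ exceeds $\beta_i$. Then also $e_i^*N=0$, so $\sigma$ is invertible.

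Let $g:P\circ N\to N\circ P$ be a $k[z]$-linear module map. By Schur's lemma, $v\mapsto\sigma g(1\otimes v)$ is multiplication by a polynomial in $z$, which we call the *symbol* of $g$. The symbol determines $g$. Indeed, $y_1-z$ kills $g(1\otimes v)$, whereas on $\ker\sigma$ it acts as the injective operator $-z$. Symbols of maps $N\circ P\to P\circ N$ are defined in the mirror way.

If $b=1$, then $\sigma^{-1}|_N$ gives a map $\iota$ of symbol $1$. Suppose $b=0$. Since $y_1$ kills $\ker\sigma$, it induces an $R_\beta$-map $N[z]\to e_i^*(N\circ P)$. The image is killed by $y_1-z$, so we get a $k[z]$-linear map $\iota$ of symbol $z$. In both cases $\iota$ has symbol $z^{1-b}$ and is homogeneous of degree $2-b$. Since $e_iN=0$, there is likewise a map $\iota':N\circ P\to P\circ N$ of symbol $1$.

In the formulas for $S$ and $S'$, each $\tau_r$ that exchanges equal letters acts as $1\pm z\psi_r$. So $S$ and $S'$ have symbols $\pm z^{\beta_i}$, and therefore
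$$z^{1-b}S=\pm z^{\beta_i}\iota,\qquad S'=\pm z^{\beta_i}\iota'.$$
The formulas for $\tau_r^2$ show that $SS'$ and $S'S$ are multiplication by $\pm z^{\beta_{i-1}+\beta_{i+1}}$. Cancelling powers of $z$ gives
$$\iota\iota'=\pm z,\qquad\iota'\iota=\pm z.$$

Thus $\iota$ and $\iota'$ are injective, and $C=\operatorname{coker}\iota$ is a quotient of $N\circ L(i)$. Moreover, $\iota'(x)$ is divisible by $z$ exactly when $x\in\operatorname{im}\iota$. So $\iota'$ embeds $C$ in $L(i)\circ N$. Also $C\neq0$, because $\iota'$ has symbol $1$.

The simple module $e_i(N\circ L(i))=N$ generates $N\circ L(i)$. Hence $N\circ L(i)$ has a unique maximal submodule $K$, and $e_iK=0$. The counit identifies the quotient by $K$ with $L_\theta$. By (F2), the image of $K$ in $C$ is zero. So $C=L_\theta$. ∎

Let $\delta$ be the class of this extension. It has degree $1$ and weight $1-b$. Applying $E(-,M)$ and the two adjunctions gives a long exact sequence
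$$\cdots\to E(N,e_i^*M)\xrightarrow{\ \partial\ }E(L_\theta,M)\xrightarrow{\ e_i\ }E(N,e_iM)\xrightarrow{\ \rho\ }E(N,e_i^*M)\to\cdots\tag{2}$$
The map $\rho$ lowers weight by $2-b$. The map $\partial$ sends $g$ to $\pi^*G_-(g)\,\delta$, where $\pi^*:G_-e_i^*M\to M$ is the counit. Naturality of $\pi^*$ gives
$$x\,\partial(g)=\partial\bigl(e_i^*(x)\,g\bigr)\qquad\text{for }x\in E(M,M).\tag{3}$$

## 4. Shoulders

Let $i$ be a shoulder of $\alpha$, with $\alpha_i=h$, and put $\beta=\alpha-i$. Say that $\theta\in\mathrm{Sh}(\alpha)$ has *type* $+$ if $e_iL_\theta\ne0$, and type $-$ otherwise. Accordingly put $\theta'=e_i\theta$ or $\theta'=e_i^*\theta$.

The type records the subword of $\theta$ on the flat edge at $i$. If $h\geq2$, the other edge at $i$ is flat of height $h-1$ for $\beta$. The type is then also recorded by the subword of $\theta'$ on this new flat edge, and $\theta\mapsto\theta'$ is a bijection. If $h=1$, there is no new flat edge, and $\theta\mapsto(\theta',\text{type})$ is a bijection onto $\mathrm{Sh}(\beta)\times\{\pm\}$.

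In both cases, $d(\theta,\varphi)-d(\theta',\varphi')$ is $0$ if the types agree and $1$ if they differ.

**Lemma 2.** *For $\theta,\varphi\in\mathrm{Sh}(\alpha)$ there are weight-preserving isomorphisms*
$$E(\theta',\varphi')\to E(\theta,\varphi),\qquad g\mapsto\hat g,$$
*which raise degree by $d(\theta,\varphi)-d(\theta',\varphi')$. For homogeneous $g\in E(\theta',\varphi')$ and $f\in E(\varphi',\chi')$,*
$$\hat f\,\hat g=\begin{cases}\widehat{fg}&\text{if $\varphi,\chi$ have the same type},\\(-1)^{\deg g}\,\widehat{fg}&\text{if $\theta,\varphi$ have one type and $\chi$ the other},\\0&\text{if $\theta,\chi$ have one type and $\varphi$ the other}.\end{cases}$$

*Proof.* Let $\theta$ have type $s$. Lemma 1 or its mirror gives an exact sequence
$$0\to G_{-s}L_{\theta'}\langle1\rangle\xrightarrow{\iota_\theta}G_sL_{\theta'}\xrightarrow{\pi_\theta}L_\theta\to0,$$
whose class $\delta_\theta$ has weight zero. One of $e_iL_\varphi$ and $e_i^*L_\varphi$ vanishes. So (2) or its mirror shows that the following rules define isomorphisms:
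$$\hat g\,\pi_\theta=\pi_\varphi\,G_s(g)\quad\text{if $\varphi$ has type $s$},\qquad\quad\hat g=\pi_\varphi\,G_{-s}(g)\,\delta_\theta\quad\text{if $\varphi$ has type $-s$}.$$
The first product formula is immediate from these rules. The third follows from $\delta_\varphi\pi_\varphi=0$.

For the second, assume by symmetry that $\theta,\varphi$ have type $+$. We claim that
$$G_+(g)\,\iota_\theta=\iota_\varphi\,G_-(g).$$
Adjunction and $\sigma$ identify $E(G_-L_{\theta'},G_+L_{\varphi'})$ with $E(L_{\theta'},L_{\varphi'}[z])$. Since $\sigma$ is a natural transformation of exact functors on all modules, both sides correspond to $g$ followed by the inclusion $L_{\varphi'}\subset L_{\varphi'}[z]$. This proves the claim.

The pair $G_-(g),G_+(g)$ therefore extends to a morphism from the distinguished triangle of $\theta$ to that of $\varphi$ shifted by $\deg g$. Its third component satisfies the equation defining $\hat g$, so it equals $\hat g$. The last square of this morphism reads
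$$\delta_\varphi\,\hat g=(-1)^{\deg g}G_-(g)\,\delta_\theta .$$
Multiplying on the left by $\pi_\chi G_-(f)$ gives the second formula. ∎

**Eliminating flat edges.** Call the passage from $\alpha$ to $\alpha-i$ at a shoulder a *move of height* $\alpha_i$. Moves preserve the Dyck word.

Every content can be turned into one without flat edges, using moves and inverses of moves of height at least 2. To see this, let $\{j,j+1\}$ be the leftmost flat edge, of height $h$.

- If $\alpha_{j-1}=h-1$, pass to $\alpha-j$. This is a move.
- If $\alpha_{j-1}=h+1$, pass to $\alpha+j$. This is the inverse of a move of height $h+1$.

The flat edge either disappears or passes to the left of one letter of the Dyck word. So the process terminates.

**Proposition 3.**

(a) *Up to isomorphism, the bigraded algebra $A(\theta)$ depends only on the Dyck word. Concatenation of Dyck words corresponds to tensor product.*

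(b) *$E(\theta,\varphi)$ is a free left $A(\varphi)$-module on one generator, of degree $d(\theta,\varphi)$ and weight $0$.*

*Proof.* Lemma 2 gives algebra isomorphisms $A(\varphi')\cong A(\varphi)$ and compatible module isomorphisms $E(\theta',\varphi')\cong E(\theta,\varphi)$, with the required shift. So we may assume that there are no flat edges. Then there is only one shape, and (b) is trivial.

In this case the Dyck word determines $\alpha$ up to the positions of the connected components of its support. If $\beta$ and $\gamma$ have mutually distant supports, restriction from $R_{\beta+\gamma}$ to $R_\beta\otimes R_\gamma$ is a Morita equivalence. The Künneth formula now gives (a). ∎

## 5. Peaks and the product formula

**Proposition 4.**

(a) *$A(\theta)$ is generated by its weight-one part. With $t$ recording degree and $\omega$ recording weight, its Hilbert series is*
$$\prod_{\varepsilon\text{ an ascent}}\bigl(1+\omega\,t^{2h(\varepsilon)-1}\bigr).$$

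(b) *If $i$ is a crest and $e_iL_\theta\ne0$, then $e_i:A(\theta)\to A(e_i\theta)$ is surjective. The same holds for $e_i^*$.*

*Proof.* At a shoulder, (b) follows from (2). We prove (a), and (b) at peaks, by induction on the number of ascents. If there are none, then $\alpha=0$ and $A(\theta)=k$. A nonzero content without flat edges has a peak. So by Proposition 3(a) it suffices to treat an arbitrary content with a peak $i$.

Let $\alpha_i=h$, $\theta'=e_i\theta$ and $\theta''=e_i^*\theta$. The content $\alpha-i$ has lost exactly one ascent, of height $h$. If $h\ge2$, then $\theta'$ and $\theta''$ differ precisely on the two edges at $i$, which are flat of height $h-1$. If $h=1$, they are equal. In both cases Proposition 3 shows that $E(\theta',\theta'')$ is free over $A(\theta'')$ on a generator $f$ of degree $2h-2$ and weight $0$.

By induction, all weights in $E(\theta',\theta'')$ are nonnegative. Take $M=L_\theta$ in (2). The map $\rho:A(\theta')\to E(\theta',\theta'')$ lowers weight by $2$, so it kills the weight-one part. That part generates $A(\theta')$, so the algebra homomorphism $e_i$ is surjective. The mirror argument applies to $e_i^*$. This proves (b).

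Now (2) becomes
$$0\to E(\theta',\theta'')\xrightarrow{\ \partial\ }A(\theta)\xrightarrow{\ e_i\ }A(\theta')\to0 .$$
The class $u=\partial f$ has degree $2h-1$ and weight $1$. Since $A(\theta')\cong A(\theta'')$, the Hilbert series is multiplied by $1+\omega t^{2h-1}$.

By (3) and the surjectivity of $e_i^*$, the kernel of $e_i$ is $A(\theta)u$. Induction on weight shows that $A(\theta)$ is generated by $u$ and lifts of the generators of $A(\theta')$. ∎

Propositions 3 and 4 prove formula (1). In particular,
$$\dim E(\theta,\varphi)=2^{\#\text{ascents}}.\tag{4}$$
It remains to determine the multiplication.

## 6. The algebras $A(\theta)$ are exterior

Let $\square_h$ be the $h\times h$ square, which has Dyck word $\mathsf U^h\mathsf D^h$.

If $e_i$ takes a partition shape to a partition shape, then $i$ is a crest. Otherwise $\alpha_{i-1}=\alpha_i=\alpha_{i+1}$, and $\alpha-i$ would have a strict local minimum, whereas the diagonal lengths of a partition are unimodal. So, by Proposition 4(b), shrinking a partition box by box induces surjections on the algebras $A$. The same holds for the $e_i^*$ and partitions rotated by $180^\circ$.

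**Lemma 5.** *$A(\square_h)$ is the exterior algebra on its weight-one part.*

*Proof.* Put $m=2h$. Cut $\square_{2m}$ into its top $m$ rows $\theta_1$ and its bottom $m$ rows $\theta_2$. Restriction and the Künneth formula give a bigraded algebra homomorphism
$$\Delta:A(\square_{2m})\to A(\theta_1)\otimes A(\theta_2).$$
Its composites with the projections to $A(\theta_1)$ and $A(\theta_2)$ are the maps induced by removing the other half box by box. Both are therefore surjective.

Let $u_p$ span the part of $A(\square_{2m})$ of weight one and degree $2p-1$. Both $\theta_1$ and $\theta_2$ have Dyck word $\mathsf U^m\mathsf D^m$, and the weight-zero parts of their algebras are $k$. So for $p\le m$,
$$\Delta u_p=a_p\otimes1+1\otimes b_p,$$
with $a_p,b_p$ nonzero of degree $2p-1$. Let $\Delta_{11}$ be the component of $\Delta$ of weight one in each factor. Then
$$\Delta_{11}(u_pu_r)=a_p\otimes b_r-a_r\otimes b_p .$$

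Fix $s\le m$. These tensors are linearly independent for $p<r$ with $p+r=s$. By Proposition 4, their number is the dimension of the part of $A(\square_{2m})$ of weight two and degree $2s-2$. So $\Delta_{11}$ is injective on that part. It follows that
$$u_p^2=0,\qquad u_pu_r+u_ru_p=0\qquad(p,r\le h).$$
The quotient $A(\square_h)$ is generated by the images of $u_1,\dots,u_h$ and has dimension $2^h$. So it is exterior. ∎

To reach other shapes we need to remove a box at a point that is not a crest.

**Lemma 6.** *Suppose $\alpha_{j-1}=\alpha_j=\alpha_{j+1}=h>0$, and that $e_jL_\theta$ and $e_jL_\varphi$ are nonzero. Then $e_j:E(\theta,\varphi)\to E(e_j\theta,e_j\varphi)$ is injective.*

*Proof.* We use induction on $n$ and ignore grading shifts.

*Case 1: there is a crest $i$ with $|i-j|\ge2$.* Let $N$ be a nonzero module among $e_iL_\theta$ and $e_i^*L_\theta$. Lemma 1 or its mirror gives an exact sequence
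$$0\to X'\to X\to L_\theta\to0,$$
where $X,X'$ are $G_+N,G_-N$ in some order. No edge contains both $i$ and $j$. So $e_jN\ne0$, and $i$ is a crest of $\alpha-j$ of the same kind. The functor $e_j$ maps the first row below to the second:
$$0\to E(X',L_\varphi)\to E(L_\theta,L_\varphi)\to E(X,L_\varphi)\to0,$$
$$0\to E(e_jX',e_jL_\varphi)\to E(e_jL_\theta,e_jL_\varphi)\to E(e_jX,e_jL_\varphi)\to0 .$$

We claim that both rows are exact. They come from long exact sequences, so it suffices to show that in each row the outer dimensions add up to the middle one. The outer terms of the first row are $E(N,e_iL_\varphi)$ and $E(N,e_i^*L_\varphi)$. By (F1), those of the second row are obtained by replacing $N,L_\varphi$ with $e_jN,e_jL_\varphi$. Suppose a middle term has dimension $2^c$. By (4), the outer dimensions are $2^c$ and $0$ at a shoulder, and $2^{c-1}$ twice at a peak. This proves the claim.

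It now suffices to show that $e_j$ is injective on the outer terms. Let $g\in E(G_+N,L_\varphi)$ satisfy $e_j(g)=0$. Its adjoint $g^\flat\in E(N,e_iL_\varphi)$ is $e_i(g)$ composed with the unit. Since $e_je_i\cong e_ie_j$, we have $e_j(g^\flat)=0$. Either $e_iL_\varphi=0$, or the induction hypothesis applies to $N$ and $e_iL_\varphi$. So $g^\flat=0$, and hence $g=0$. The argument for $G_-N$ is the same, with $e_i^*$ in place of $e_i$.

*Case 2: there is no such crest.* If $i\le j-2$ and $\alpha_i>\alpha_{i-1}$, then $\alpha_{i+1}>\alpha_i$, since $i$ is not a crest. The symmetric statement holds to the right of $j$. Thus
$$\alpha=(1,2,\dots,h-1,h,h,h,h-1,\dots,2,1).$$
The only flat edges are the two at $j$, and the hypothesis fixes their subwords. So $\theta=\varphi=e_j^*\square_{h+1}$, where the square has main diagonal $j$.

Remove the last row of $\square_{h+1}$, and then the first column of what remains. This is the functor
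$$\Phi=e^*_{j-h+1}\cdots e^*_j\;e_{j-h}\cdots e_j .$$
By the remark before Lemma 5, it induces a surjection $A(\square_{h+1})\to A(\square_h)$. Starred and unstarred functors commute, so $\Phi=\Phi'e_je_j^*$ for an exact functor $\Phi'$. Hence the composite
$$A(\theta)\xrightarrow{\ e_j\ }A(e_j\theta)\xrightarrow{\ \Phi'\ }A(\square_h)$$
is surjective. Both ends have dimension $2^h$, so $e_j$ is injective. ∎

**Proposition 7.** *Every $A(\theta)$ is the exterior algebra on its weight-one part.*

*Proof.* Suppose the Dyck word has a valley $\mathsf{DU}$ whose lowest point has height $h>0$. By Proposition 3(a), we may assume that exactly two flat edges $\{j-1,j\}$ and $\{j,j+1\}$ lie between this descent and this ascent, and that $e_jL_\theta\ne0$.

Lemma 6 embeds $A(\theta)$ in $A(e_j\theta)$. In the Dyck word of $e_j\theta$, this $\mathsf{DU}$ has become $\mathsf{DDUU}$, so the valley has height $h-1$. The other valleys are unchanged.

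Repeating this, we embed $A(\theta)$ as a bigraded algebra in the algebra of a Dyck word $\mathsf U^{h_1}\mathsf D^{h_1}\cdots\mathsf U^{h_r}\mathsf D^{h_r}$. By Proposition 3(a) and Lemma 5, that algebra is exterior on its weight-one part.

So every element of the weight-one part $V$ of $A(\theta)$ has square zero. By Proposition 4, $V$ generates $A(\theta)$ and $\dim A(\theta)=2^{\dim V}$. Hence $A(\theta)=\Lambda(V)$. ∎

## 7. Proof of Theorem A

Give the arrows of each $Z_h$ weight zero and each $u_\varepsilon$ weight one. Call $\alpha$ *good* if the isomorphism of Theorem A exists and preserves weights. By Propositions 4 and 7, contents without flat edges are good.

Let $\beta=\alpha-i$ be obtained by a move of height $h$. By the elimination procedure of §4, it suffices to prove two implications: if $\beta$ is good then so is $\alpha$, and conversely when $h\ge2$.

Label the vertices of $Z_1$ by the two types. Send $\hat g\in E(\theta,\varphi)$ to $g\otimes p$, where $p$ is the vertex or arrow leading from the type of $\theta$ to that of $\varphi$. The product formulas of Lemma 2 say exactly that this is an algebra isomorphism
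$$E_\alpha\cong\eta\,(E_\beta\otimes Z_1)\,\eta,\qquad\eta=\sum_\theta\mathrm{id}_{\theta'}\otimes1_{\operatorname{type}\theta}.\tag{5}$$
If $h=1$, then $\eta=1$, and the required implication follows.

Let $h\ge2$. Both $E_\alpha$ and $E_\beta$ then have a decomposition $1=1_++1_-$ by type. For algebras $B,B'$ with such decompositions, let $B\star B'$ be the corner of $B\otimes B'$ cut out by $1_+\otimes1_++1_-\otimes1_-$. This operation is associative, and $Z_a\star Z_c\cong Z_{a+c}$. Formula (5) reads
$$E_\alpha\cong E_\beta\star Z_1 .$$
If $\beta$ is good, this replaces the factor $Z_{h-1}$ of the new flat edge by $Z_h$. So $\alpha$ is good.

Conversely, let $\alpha$ be good. Then $E_\beta\star Z_0\cong E_\alpha\star Z_{-1}$ has the form required of $E_\beta$. The algebra $E_\beta\star Z_0$ is $E_\beta$ with certain products replaced by zero. These are the products $fg$ with $g\in E(\theta',\varphi')$ and $f\in E(\varphi',\chi')$, where the type of $\varphi$ differs from those of $\theta$ and $\chi$. We must show that they already vanish in $E_\beta$.

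Let $\kappa$ be obtained from $\varphi$ by changing the subword on the flat edge at $i$. Since $\alpha$ is good, we can write
$$\hat g=\hat a\,\hat x,\qquad\hat f=\hat y\,\hat c,$$
where $\hat a\in E(\kappa,\varphi)$ and $\hat c\in E(\varphi,\kappa)$ come from the arrows of the factor $Z_h$, and $\hat x\in E(\theta,\kappa)$, $\hat y\in E(\kappa,\chi)$.

The shapes $\theta,\kappa,\chi$ have the same type. So for homogeneous $f,g$, Lemma 2 gives $g=\pm ax$ and $f=yc$. The element $ca\in A(\kappa')$ has weight $0$ and degree $2h-2>0$. It vanishes by Proposition 4. Hence $fg=0$, and $\beta$ is good. ∎

**Corollary.** *Let $\varphi$ have acyclic content. Suppose some word of shape $\varphi$ is a concatenation of words with the contents of $\theta_1,\dots,\theta_r$, and let $\varphi_1,\dots,\varphi_r$ be the shapes of these words. Then the Poincaré polynomial of*
$$\operatorname{Ext}^*_H(L_{\theta_1}\circ\cdots\circ L_{\theta_r},\,L_\varphi)$$
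*is the product of the polynomials (1) for the pairs $(\theta_p,\varphi_p)$. If there is no such word, all these groups vanish.*

*Proof.* By §3.2, the relevant restriction of $L_\varphi$ is $L_{\varphi_1}\boxtimes\cdots\boxtimes L_{\varphi_r}$ or zero. Apply Frobenius reciprocity and the Künneth formula. ∎

Modules of Arthur type are products of rectangles. So the corollary gives closed formulas from any module of Arthur type to any skew shape module, where [CZ] treat the case of a rectangular $\varphi$.
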